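\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\Dsg}{\mathcal{D}_{\mathrm{sg}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\md}{mod}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{\large\bf A short proof of the Jordan-H\"older theorems\\
for derived discrete algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qin's classification of $n$-derived-simple derived discrete algebras
and Qin's Jordan-H\"older theorems for derived discrete algebras are
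given a short proof, for all $n\geq 1$. Both are deduced from one
invariant, which is read off from the singularity category and the
Grothendieck group and is additive along recollements.
\end{abstract}

\section{\large Introduction}

We fix an algebraically closed field $k$. Algebras are finite
dimensional over $k$, modules are right modules, and functors are
$k$-linear. A recollement, in the sense of Beilinson, Bernstein and
Deligne \cite{BBD82}, cuts a derived category into two smaller ones.
Cutting until this is no longer possible yields composition factors,
and one may ask whether they depend on the cuts. They do not for
hereditary algebras \cite{AKL12a}, piecewise hereditary algebras
\cite{AKL12b} or group algebras of finite groups \cite{LY12}. In
general they do: counterexamples were found among infinite dimensional
rings \cite{CX12}, and then among finite dimensional algebras
\cite{AKLY17,Kal16}.

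Derived discrete algebras were classified by Vossieck \cite{Voss01}
and, up to derived equivalence, by Bobi\'nski, Gei{\ss} and
Skowro\'nski \cite{BGS04}. Qin \cite{Qin16} showed that the
$n$-derived-simple ones are, up to derived equivalence, $k$ and the
2-truncated cycle algebras, and that the Jordan-H\"older theorem holds
for every derived discrete algebra and every $n$. That proof, the only
one known to us, lists the noncompact indecomposable complexes by means
of \cite{BM03} and computes their morphisms case by case. It then
determines the possible outer terms of a recollement of a block of
infinite global dimension, splits recollements into blocks as in
\cite{LY12}, and ends with an induction in three cases. It also uses
the Jordan-H\"older theorem of \cite{AKL12b}.

Here we prove both results in full without these steps. The idea is to
define the multiplicities of the composition factors before choosing a
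composition series. The singularity category of a derived discrete
algebra is semisimple, and the shift permutes its indecomposable
objects. An orbit of length $s$ stands for a 2-truncated cycle algebra
with $s$ vertices, and the rest of the rank of the Grothendieck group
stands for copies of $k$. By semisimplicity, a recollement assigns each
orbit to exactly one of its two sides. So these counts are additive,
which gives at once the simplicity of the factors and their uniqueness.
Besides the classification of derived discrete algebras, which enters
the statement of the main theorem, we quote only four general facts,
stated as (F1)--(F4) below.

Three ideas are kept from \cite{Qin16}: a recollement is extended by
showing that an exceptional object is perfect; derived discreteness is
inherited by way of Vossieck's estimate; and a vertex whose projective
module has projective radical can be removed. Periodicity of
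self-extensions is also what detects the length of a cycle there. The
description of the singularity category is a special case of Kalck's
theorem on gentle algebras \cite{Kal15}, and our reduction to an
idempotent subalgebra is an instance of a theorem of Chen
\cite[Theorem 2.1]{Chen09}. The passage from recollements to
singularity categories appears in \cite{LL15,Qin18,JYZ23}, and
\cite{Qin18} also contains a reduction of derived discrete algebras to
2-truncated cycle algebras. Additivity of the rank is due to
\cite{AKLY17}. What we need of all these results is proved below. Our
contribution is the additive invariant and the resulting proof.

Section 2 describes the singularity category of a derived discrete
algebra and deduces the basic properties of its recollements. Section 3
introduces the invariant and finds the $n$-derived-simple algebras.
Section 4 contains the Jordan-H\"older theorems.

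\section{\large $n$-recollements over derived discrete algebras}

The aim of this section is to show that recollements of derived
discrete algebras can always be extended, and that their outer terms
are again derived discrete.

For an algebra $A$, write $\D A$ for the unbounded derived category of
all $A$-modules, and $\Db(A)$ for the bounded derived category of the
category $\md A$ of finitely generated modules. We identify $\Db(A)$
with the subcategory of $\D A$ formed by the complexes of finite
dimensional total cohomology. A complex is \emph{perfect} if it is
isomorphic to a bounded complex of finitely generated projective
modules; these are the compact objects of $\D A$. The \emph{singularity
category} $\Dsg(A)$ is the Verdier quotient of $\Db(A)$ by the perfect
complexes. The rank of $K_0(\Db(A))$, that is, the number of simple
$A$-modules, is denoted by $\rk A$. We use two standard facts.

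\begin{itemize}
\item[(F1)] Let $F:\D A\to\D B$ be a triangle functor with right
adjoint $G$. Then $FA$ is perfect if and only if $F$ preserves perfect
complexes, if and only if $G$ has a right adjoint
\cite[Theorems 4.1 and 5.1]{Nee96}. In that case $G$ maps $\Db(B)$ to
$\Db(A)$, because $H^h(GY)\cong\Hom(FA,Y[h])$.
\item[(F2)] If $N$ is self-injective, then $\Dsg(N)$ is triangle
equivalent to the stable category of $\md N$, in which $[-1]$ is the
syzygy functor $\Omega$ \cite[Theorem 2.1]{Ric89}.
\end{itemize}

By (F1), derived equivalences preserve perfect complexes, $\Db$, $\Dsg$
and $\rk$.

One calls $A$ \emph{derived discrete} if, up to isomorphism, only
finitely many indecomposable objects $X$ of $\Db(A)$ share any given
vector $(\dim H^p(X))_{p\in\mathbb Z}$.

Let $1\leq r\leq s$ and $t\geq 0$. Consider the quiver with vertices
$-t,\dots,s-1$ and one arrow $\alpha_x:x\to x^+$ for each vertex $x$,
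where $x^+=x+1$ for $x<s-1$ and $(s-1)^+=0$. It consists of a
\emph{cycle} $0,\dots,s-1$ and a \emph{tail} $-t,\dots,-1$. The algebra
$\Lambda(r,s,t)$ is given by this quiver and the relations
$\alpha_x\alpha_{x^+}$ for $s-r\leq x\leq s-1$, paths being read from
left to right. Write $P_x=e_x\Lambda(r,s,t)$, and $S_x$ for its top.
Since $\alpha_x$ is the only arrow starting at $x$,
\begin{equation}\label{rad}
\rad P_x\cong P_{x^+}\quad\text{if } x<s-r,\qquad\qquad
\rad P_x\cong S_{x^+}\quad\text{if } x\geq s-r.
\end{equation}
Thus the simple modules on the tail have finite projective dimension.
If $r<s$, then all simple modules do, because the arrows lead from any
vertex to the vertex $0$. We put
$$N_0=k,\qquad N_s=\Lambda(s,s,0)\quad(s\geq 1).$$
The $N_s$ with $s\geq1$ are the \emph{2-truncated cycle algebras}.

By \cite{Voss01,BGS04}, an algebra is derived discrete if and only if
it is derived equivalent to an algebra
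\begin{equation}\label{normal}
A_1\oplus\dots\oplus A_m,\qquad
A_p=\Lambda(s_p,s_p,t_p)\ \text{ for } 1\leq p\leq u,
\end{equation}
where $0\leq u\leq m$ and each $A_p$ with $p>u$ is either some
$\Lambda(r,s,t)$ with $r<s$ or the path algebra of a Dynkin quiver.
(The piecewise hereditary algebras of Dynkin type are those derived
equivalent to such path algebras.) The zero algebra is the case $m=0$.

\begin{lemma}\label{sing}
Let $A$ be derived equivalent to the algebra \eqref{normal}.

{\rm (1)} In $\Dsg(A)$, every object is a finite direct sum of
indecomposable objects, and every nonzero morphism between
indecomposable objects is invertible. The shift has exactly $u$ orbits
on the isomorphism classes of indecomposable objects, of lengths
$s_1,\dots,s_u$.

{\rm (2)} If $X\in\Db(A)$ and $\Hom(X,X[h])=0$ for $h\gg0$, then $X$ is
perfect.
\end{lemma}

\begin{proof}
We may assume that $A$ is the algebra \eqref{normal}. Let $e$ be the sum
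of the idempotents at the vertices on the cycles of $A_1,\dots,A_u$, and
let $N=eAe=N_{s_1}\oplus\dots\oplus N_{s_u}$. This is a self-injective
Nakayama algebra with radical square zero. So every module in $\md N$ is
a direct sum of projective modules and simple modules. By \eqref{rad},
$\Omega$ permutes the simple $N$-modules in cycles of lengths
$s_1,\dots,s_u$.

No arrow leaves the chosen cycles, so $eA=N$. Hence $Me$ is a submodule
of any $A$-module $M$, the $N$-modules are the $A$-modules with $M=Me$,
and the inclusion $\md N\to\md A$ is left adjoint to $M\mapsto Me$. Both
functors are exact, and both preserve projective modules. For the first
this holds because $N=eA$. For the second, $P_xe$ equals $P_x$ if $x$ is
on a chosen cycle, is isomorphic to $P_0$ if $x$ is on its tail, and is
zero otherwise. The simple $A$-modules annihilated by $e$ have finite
projective dimension. So each $X\in\Db(A)$ lies in a natural triangle
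\begin{equation}\label{corner}
Xe\longrightarrow X\longrightarrow X/Xe\longrightarrow
\qquad\text{with $X/Xe$ perfect.}
\end{equation}

(1) By \eqref{corner}, the two functors induce quasi-inverse
equivalences between $\Dsg(N)$ and $\Dsg(A)$. Now apply (F2): the
indecomposable objects of the stable category of $\md N$ are the simple
modules.

(2) Put $Y=Xe$. Truncating a projective resolution of $Y$ gives a
triangle $P\to Y\to M[a]\to$ in $\Db(N)$, with $P$ perfect, $M\in\md N$
and $a\in\mathbb Z$. As $P$ is a bounded complex of projective-injective
modules, $\Hom(P,Z[h])=0=\Hom(Z,P[h])$ for each $Z\in\Db(N)$ and
$h\gg0$. Using in turn \eqref{corner}, adjunction and this vanishing, we
obtain for $h\gg 0$
$$\Hom_{\D A}(X,X[h])\cong\Hom_{\D A}(Y,X[h])
\cong\Hom_{\D N}(Y,Y[h])\cong\Ext^h_N(M,M).$$
For a simple $N$-module $S$, the space
$\Ext^h_N(S,S)\cong\Hom_N(\Omega^hS,S)$ is nonzero for infinitely many
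$h$. So $M$ has no simple direct summand, and is therefore projective.
Then $Y$ is perfect, and so is $X$ by \eqref{corner}.
\end{proof}

We now turn to recollements. A \emph{recollement} of a triangulated
category $\mathcal T$ relative to $\mathcal T_1$ and $\mathcal T_2$
\cite{BBD82} consists of three layers of triangle functors
$$\xymatrix@C=5pc{\mathcal T_1\ar[r]|{\,i_*\,} &
\mathcal T\ar@<-2.2ex>[l]_{i^*}\ar@<2.2ex>[l]^{i^!}\ar[r]|{\,j^*\,} &
\mathcal T_2\ar@<-2.2ex>[l]_{j_!}\ar@<2.2ex>[l]^{j_*}}$$
subject to the following conditions. Each functor is left adjoint to the
one below it; $i_*$, $j_!$ and $j_*$ are fully faithful; $j^*i_*=0$
(hence $i^!j_*=0$); and for every $X\in\mathcal T$ the adjunction
morphisms form triangles $j_!j^*X\to X\to i_*i^*X\to$ and
\begin{equation}\label{tri}
i_*i^!X\longrightarrow X\longrightarrow j_*j^*X\longrightarrow .
\end{equation}
An \emph{$n$-recollement} \cite{QH16} is a diagram of $n+2$ layers which
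begins with such a recollement and in which any three adjacent layers
form a recollement. The other two facts that we quote are these.

\begin{itemize}
\item[(F3)] A triangle functor with a fully faithful left adjoint and a
right adjoint is the functor $j^*$ of a recollement, in which $i_*$ is
the inclusion of its kernel (\cite[\S1.4]{BBD82}; see also
\cite[Lemma 2.2]{AKLY17}).
\item[(F4)] If $f\in A$ is an idempotent and $AfA$ is a projective right
$A$-module, then $\D A$ has a recollement relative to $\D(A/AfA)$ and
$\D(fAf)$. This is the recollement of a stratifying ideal
\cite[\S2.1]{CPS96}.
\end{itemize}

\begin{proposition}\label{ladder}
Let $A$ be derived discrete, and consider a recollement of $\D A$
relative to $\D B$ and $\D C$.

{\rm (1)} Its last two layers are the first two layers of a recollement
of $\D A$ relative to $\D C$ and $\D B$. Consequently it extends to an
$n$-recollement for every $n\geq1$.

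{\rm (2)} The functors $i_*$, $i^!$, $j^*$ and $j_*$ preserve $\Db$ and
perfect complexes.

{\rm (3)} The algebras $B$ and $C$ are derived discrete.
\end{proposition}

\begin{proof}
(1) Since $i_*$ has a right adjoint, (F1) for the pair $(i^*,i_*)$ gives
$i_*B\in\Db(A)$. Since $i_*$ is fully faithful,
$\Hom(i_*B,i_*B[h])=0$ for $h\neq0$. So $i_*B$ is perfect by
Lemma~\ref{sing}(2), and $i^!$ has a right adjoint by (F1). The left
adjoint $i_*$ of $i^!$ is fully faithful, and $\Ker i^!$ is the
essential image of $j_*$ by \eqref{tri}. Thus (F3) yields a recollement
with middle layer $(j_*,i^!)$, whose top layer is then $(j^*,i_*)$. Its
middle term is still $\D A$, so the step can be repeated.

(2) By (1), each of these functors $F$ occurs in a chain of adjoints
$F'\dashv F\dashv G\dashv G'$. Apply (F1) to $(F',F)$ and to $(F,G)$.

(3) By (2), $i_*$ restricts to a fully faithful functor
$\Db(B)\to\Db(A)$. Let $c_h$ be the maximum of $\dim H^h(i_*S)$ over the
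simple $B$-modules $S$; almost all $c_h$ vanish. An object $X\in\Db(B)$
with $\dim H^p(X)=d_p$ for all $p$ is an iterated extension of objects
$S[-p]$ with $S$ simple, at most $d_p$ of them for each $p$. Hence
$$\dim H^q(i_*X)\leq\sum_p d_p\,c_{q-p}\qquad\text{for all }q.$$
For fixed $(d_p)$, this leaves finitely many possibilities for the
vector $(\dim H^q(i_*X))_q$. As $i_*$ preserves indecomposability and
reflects isomorphism, $B$ is derived discrete. The same argument with
$j_*$ applies to $C$.
\end{proof}

\section{\large The $n$-derived-simple algebras}

This section introduces the additive invariant and uses it to decide
which derived discrete algebras are $n$-derived-simple.

Following \cite{QH16}, a nonzero algebra $A$ is
\emph{$n$-derived-simple} if $B=0$ or $C=0$ whenever $\D A$ has an
$n$-recollement relative to $\D B$ and $\D C$.

Let $A$ be derived discrete. For $s\geq1$, let $\mu_s(A)$ be the number
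of orbits of length $s$ of the shift on the isomorphism classes of
indecomposable objects of $\Dsg(A)$. Put
$$\mu_0(A)=\rk A-\sum_{s\geq1}s\,\mu_s(A),\qquad
\mu(A)=(\mu_0(A),\mu_1(A),\mu_2(A),\dots).$$
This is a derived invariant. If $A$ is derived equivalent to
\eqref{normal}, then Lemma~\ref{sing}(1) gives
\begin{equation}\label{mu}
\mu_0(A)=\rk A-\sum_{p=1}^u s_p,\qquad
\mu_s(A)=\#\{p\leq u\mid s_p=s\}\quad(s\geq1).
\end{equation}
So the entries of $\mu(A)$ are nonnegative integers, and they all vanish
only for $A=0$. Moreover, for every $s\geq0$, $\mu(N_s)$ is the unit
vector $\varepsilon_s$ with entry $1$ in position $s$.

The following proposition is the heart of the proof.

\begin{proposition}\label{add}
If $A$ is derived discrete and $\D A$ has a recollement relative to
$\D B$ and $\D C$, then $\mu(A)=\mu(B)+\mu(C)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{ladder}, $B$ and $C$ are derived discrete, and
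$i_*,i^!,j^*,j_*$ induce triangle functors on the bounded derived
categories and on the singularity categories. Natural transformations
descend to Verdier quotients. So on both levels we have the triangles
\eqref{tri} and the relations
$$i^!i_*\cong 1,\qquad j^*j_*\cong1,\qquad j^*i_*=0,\qquad i^!j_*=0.$$
On the bounded level, they show that $(i^!,j^*)$ is an isomorphism from
$K_0(\Db(A))$ to $K_0(\Db(B))\oplus K_0(\Db(C))$, with inverse given by
$i_*$ and $j_*$. Thus $\rk A=\rk B+\rk C$.

On the singular level, they show that $i_*$ and $j_*$ are triangle
equivalences from $\Dsg(B)$ and $\Dsg(C)$ onto the subcategories
$\Ker j^*$ and $\Ker i^!$ of $\Dsg(A)$. These subcategories are closed
under direct summands, and they intersect in zero by \eqref{tri}. Let
$X\in\Dsg(A)$ be indecomposable. By Lemma~\ref{sing}(1), the morphism
$X\to j_*j^*X$ is zero or a split monomorphism. In the first case $X$ is
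a direct summand of $i_*i^!X$, so it lies in $\Ker j^*$. In the second
case $X$ is a direct summand of $j_*j^*X$, so it lies in $\Ker i^!$.

The set of isomorphism classes of indecomposable objects of $\Dsg(A)$ is
therefore the disjoint union of the corresponding sets for $B$ and $C$,
compatibly with the shift. Hence $\mu_s$ is additive for $s\geq1$. Since
the rank is additive, so is $\mu_0$.
\end{proof}

It remains to see that some $N_s$ can always be split off.

\begin{lemma}\label{peel}
If $A\neq0$ is derived discrete, then $\D A$ has a recollement relative
to $\D B$ and $\D N_s$ for some algebra $B$ and some $s\geq0$.
\end{lemma}

\begin{proof}
We may assume that $A$ is the algebra \eqref{normal}. If $A_1$ is a
2-truncated cycle algebra, the decomposition
$\D A=\D(A_2\oplus\dots\oplus A_m)\times\D A_1$ gives the recollement.

Otherwise $A_1$ has a vertex $x$ without loops such that $\rad e_xA$ is
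projective. Indeed, for a Dynkin quiver take a sink. For
$\Lambda(r,s,t)$ use \eqref{rad}, taking $x=-1$ if $t\geq1$, and $x=0$
if $t=0$, in which case $1\leq r<s$. Put $f=1-e_x$. As there is no loop
at $x$, we have $AfA=fA\oplus\rad e_xA$. So $AfA$ is projective and
$A/AfA=k$. By (F4), $\D A$ has a recollement relative to $\D k$ and
$\D(fAf)$. By Proposition~\ref{ladder}(1), it also has one relative to
$\D(fAf)$ and $\D k=\D N_0$.
\end{proof}

We arrive at the first of the two theorems of \cite{Qin16}.

\begin{theorem}\label{simple}
Let $n\geq1$. Up to derived equivalence, the $n$-derived-simple derived
discrete algebras are exactly $k$ and the 2-truncated cycle algebras.
\end{theorem}

\begin{proof}
Let $s\geq0$, and let $\D N_s$ have a recollement relative to $\D B$ and
$\D C$. Proposition~\ref{add} gives $\mu(B)+\mu(C)=\varepsilon_s$. Both
summands have nonnegative integer entries, so one of them vanishes, and
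$B=0$ or $C=0$. Thus $N_s$ is $n$-derived-simple.

Conversely, let $A$ be derived discrete and $n$-derived-simple. The
recollement of Lemma~\ref{peel} extends to an $n$-recollement by
Proposition~\ref{ladder}(1). Hence $B=0$, and $j^*:\D A\to\D N_s$ is an
equivalence.
\end{proof}

\section{\large The Jordan-H\"older theorems}

We now show that the entries of $\mu(A)$ are the multiplicities of the
composition factors of $\D A$.

\begin{definition}[\cite{Qin16}]
An \emph{$n$-composition-series} of $\D A$ is a sequence of fully
faithful triangle functors
$$0=\D B_l\hookrightarrow\D B_{l-1}\hookrightarrow\dots
\hookrightarrow\D B_0=\D A$$
in which the $B_q$ are algebras, and each
$\D B_q\hookrightarrow\D B_{q-1}$ is the functor $i_*$ of an
$n$-recollement of $\D B_{q-1}$ relative to $\D B_q$ and $\D C_q$, for
some $n$-derived-simple algebra $C_q$. Its
\emph{$n$-composition-factors} are $\D C_1,\dots,\D C_l$.
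\end{definition}

The main theorem reads as follows.

\begin{theorem}\label{JH}
Let $n\geq1$, and let $A$ be a derived discrete algebra, derived
equivalent to the algebra \eqref{normal}. Then $\D A$ has an
$n$-composition-series. Up to order and derived equivalence, the
$n$-composition-factors of every such series are
$$\D\Lambda(s_1,s_1,0),\ \dots,\ \D\Lambda(s_u,s_u,0),$$
together with $\rk A-\sum_{p=1}^u s_p$ copies of $\D k$.
\end{theorem}

\begin{proof}
{\it Existence.} We use induction on $\rk A$, the series being empty for
$A=0$. For $A\neq0$, take the recollement relative to $\D B$ and
$\D N_s$ given by Lemma~\ref{peel}. By Proposition~\ref{ladder}, it
extends to an $n$-recollement and $B$ is derived discrete. The algebra
$N_s$ is $n$-derived-simple by Theorem~\ref{simple}, and $\rk B<\rk A$
by the additivity of the rank. So an $n$-composition-series of $\D B$,
followed by $\D B\hookrightarrow\D A$, is one of $\D A$.

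{\it Uniqueness.} In any $n$-composition-series of $\D A$, all $B_q$ and
$C_q$ are derived discrete by Proposition~\ref{ladder}(3). By
Theorem~\ref{simple}, each $C_q$ is derived equivalent to $N_{a_q}$ for
some $a_q\geq0$. Proposition~\ref{add} gives
$$\mu(A)=\mu(C_1)+\dots+\mu(C_l)
=\varepsilon_{a_1}+\dots+\varepsilon_{a_l}.$$
So $\D N_s$ occurs exactly $\mu_s(A)$ times for each $s\geq0$. By
\eqref{mu}, these are the stated multiplicities.
\end{proof}

\begin{remark}
(1) As explained in \cite{Qin16}, the cases $n=1,2,3$ of
Theorem~\ref{JH} are the Jordan-H\"older theorems for the unbounded, the
upper or lower bounded, and the bounded derived category respectively;
compare \cite[Theorem III]{AKLY17}.

(2) The uniqueness argument does not need the recollements to form a
chain. It applies unchanged to the stratifications of \cite{AKLY17}, in
which both outer terms of a recollement may be decomposed further.
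\end{remark}

\end{document}
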